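\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\def\d{\,{\rm d}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\H{{\mathcal H}}
\def\ii{{\rm i}}
\def\n{{\mathbf n}}
\def\k{{\mathbf k}}
\def\jj{{\mathbf j}}
\def\one{{\mathbf 1}}
\def\ET{{\mathsf E}_T}
\def\diams{\raisebox{1.5pt}{$\scriptstyle\diamond$} }

\title[Joint windings of Brownian motions]{Joint windings of Brownian motions: optimal rate, without independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the set of points around which $d$ planar Brownian motions wind at least $n_1,\dots,n_d$ times respectively. We show that its Lebesgue measure, multiplied by $(2\pi)^dn_1\cdots n_d$, approaches the intersection measure at rate $1/\min_l n_l$, almost surely and in every $L^p$. No relation between the $n_l$ is required, and independence is weakened to a common filtration and a non-collision condition. For independent motions, the rate is almost surely attained whenever the intersection measure is non-zero. The bound comes from a joint asymptotic expansion, which on the same event diverges at a rate that we determine up to exponential factors.
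\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

For a continuous planar path $\omega$, let $\theta_\omega(z)$ be the index around $z$ of the loop formed by $\omega$ and the chord between its endpoints, with $\theta_\omega=0$ on that loop. For a Brownian motion of duration $1$, W.~Werner \cite{Werner} proved that the area of the points with $n$ turns is equivalent to $\frac1{2\pi n^2}$ in $L^2$. I.~Sauzedde \cite{LAWA} estimated the area of $\{\theta_\omega\geq n\}$, almost surely and in $L^p$, with relative error $n^{-1/2+\epsilon}$. Wang et al.\ \cite{Wang} recently obtained the relative error $(\log n)^{13}/n$ for both sets.

Less is known about several paths. For two independent motions $X,Y$ with intersection measure $\ell$, Sauzedde \cite{S} proved that
\[ nm\,|\{\theta_X\geq n,\ \theta_Y\geq m\}|\longrightarrow \frac{\ell(\R^2)}{4\pi^2}\]
along sequences such that $n^{c_1}<m\leq n^{c_2}$, with $0<c_1<c_2\le1$. The error there is $o(m^{-1/2+\epsilon})$ in $L^p$, the almost sure exponent is smaller, and the corresponding measures are shown to converge with no stated rate. To our knowledge, this has not been improved. Our purpose is to find the true rate, to remove the relation between the indices, and to dispense with independence.

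Throughout the paper, $d\geq2$ and we make the following assumption.
\begin{itemize}
\item[(H)] $X^1,\dots,X^d:[0,1]\to\R^2$ are standard Brownian motions for a common filtration, with deterministic starting points, and there are $C,\gamma_0>0$ such that
\[\int_0^1\P(|X^l_t-X^{l'}_t|\leq r)\d t\leq Cr^{\gamma_0}\qquad\text{for all $l\neq l'$ and $r>0$.}\]
\end{itemize}
This holds for independent motions. More generally, it holds when $(X^1,\dots,X^d)$ is a Brownian motion in $\R^{2d}$ with any covariance, possibly degenerate, whose planar components are standard and pairwise distinct. An example is given by $d$ distinct translates of a single path. By the occupation times formula, (H) also holds for every co-adapted coupling in which the quadratic variation of each $X^l-X^{l'}$ grows at a rate bounded below. Some condition is needed, since Theorem \ref{th:rate} fails for $X^1=X^2$.

Write $\theta_l=\theta_{X^l}$. For a family $\n=(n_1,\dots,n_d)$ of non-zero integers, set
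\[ m=\min_l|n_l|,\qquad \mathcal A_\n=\{z:\forall l,\ \theta_l(z)=n_l\},\qquad \mathcal D_\n=\{z:\forall l,\ \theta_l(z)\geq n_l\}.\]
We use $\mathcal D_\n$ only for positive $n_l$. The areas of these sets are $A_\n$ and $D_\n$, and $\mu_\n=n_1\cdots n_d\one_{\mathcal D_\n}\d z$.

Let $\chi$ be a smooth probability density supported in the unit disc, let $\chi_\epsilon=\epsilon^{-2}\chi(\cdot/\epsilon)$, and let $L^\epsilon_\omega(z)=\int\chi_\epsilon(z-\omega_t)\d t$. The intersection measure is
\[\ell=\lim_{\epsilon\to0}L^\epsilon_{X^1}(z)\cdots L^\epsilon_{X^d}(z)\d z .\]
For independent motions this is the classical object \cite{Geman,LeGall}. Under (H), its existence is part of what we prove (Proposition \ref{prop:ell}). For a compactly supported distribution $u$, we set
\[\bar u=\langle u,1\rangle,\qquad W_1(u)=\sup\{|\langle u,f\rangle|: f\text{ smooth and $1$-Lipschitz},\ f(0)=0\},\]
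so that $W_1(\mu-\mu')$ is the Wasserstein distance used in \cite{S}.

\begin{theoremm}\label{th:rate}
Under {\rm(H)}, there is a random variable $M$, with finite moments of all orders, such that almost surely, for all positive integers $n_1,\dots,n_d$,
\[\Big|n_1\cdots n_dD_\n-\frac{\ell(\R^2)}{(2\pi)^d}\Big|+W_1\Big(\mu_\n-\frac{\ell}{(2\pi)^d}\Big)\leq\frac Mm .\]
\end{theoremm}

We deduce this from an expansion of the joint level sets in the Sobolev spaces $H^{-s}(\R^2)$. We use multi-index notation, with $\k\in\{0,1,\dots\}^d$ and canonical basis $(e_l)$.

\begin{theoremm}\label{th:exp}
Under {\rm(H)}, there are real, compactly supported random distributions $a_\k$, with $a_0=(2\pi)^{-d}\ell$, for which the following holds. For all $s>0$ and $p<\infty$, there are a constant $C$ and a variable $M\in L^p$ such that almost surely, for all $\k$, all $K\geq0$ and all non-zero integers $n_1,\dots,n_d$,
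\[\|a_\k\|_{H^{-s}}\leq MC^{|\k|}|\k|!^2,\qquad
\Big\|(n_1\cdots n_d)^2\one_{\mathcal A_\n}-\sum_{|\k|<K}a_\k\n^{-\k}\Big\|_{H^{-s}}\leq M\frac{C^KK!^2}{m^K}.\]
\end{theoremm}

Choosing $K$ of order $\sqrt m$ gives an error $O(e^{-c\sqrt m})$. Both theorems are sharp, already in the setting of \cite{S}.

\begin{theoremm}\label{th:opt}
Assume that $X^1,\dots,X^d$ are independent.
\begin{itemize}
\item Almost surely on $\{\ell\neq0\}$, we have $\liminf_{m\to\infty}m\,W_1(\mu_\n-(2\pi)^{-d}\ell)>0$.
\item Along any deterministic sequence with $m\to\infty$ and $m/n_l\to\lambda_l$ for each $l$,
\[m\Big(n_1\cdots n_dD_\n-\frac{\ell(\R^2)}{(2\pi)^d}\Big)\longrightarrow\frac12\sum_{l=1}^d\lambda_l(\bar a_0+\bar a_{e_l})\]
almost surely and in every $L^p$. On $\{\ell\neq0\}$, the law of the limit has no atom. In particular, the limit is almost surely non-zero there.
\item There are constants $0<c<C$ such that almost surely on $\{\ell\neq0\}$, for all but finitely many $\k$,
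\[c^{|\k|}|\k|!^2\leq|\bar a_\k|\leq C^{|\k|}|\k|!^2 .\]
In particular, the expansion of $A_\n$ diverges for every $\n$.
\end{itemize}
\end{theoremm}

For independent motions, $\{\ell\neq0\}$ has positive probability, and it has probability one when the starting points coincide. We do not determine the weakest form of (H), nor the best constants in the last statement.

Let us finally say what we borrow. For one path, \cite{Wang} conditions on a fine time mesh, applies McDiarmid's inequality to confined bridges, controls the polygon's angle as a martingale, and proves the occupation identity of Lemma \ref{le:bridge}(ii). We use these four ideas. The Fourier transform in the winding variable goes back to Spitzer \cite{Spitzer} and Yor \cite{Yor}, and was applied to mean areas in \cite{Comtet}. The model for an expansion to all orders is Le Gall's work on the Wiener sausage \cite{LeGall2}. Deducing smoothness from fast analytic approximation is a classical argument of Bernstein.

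\section{Notations and general ideas}

The letters $c,C,\gamma$ denote positive constants which may change from line to line. They may depend on $d,p,s,\chi$, on the starting points and on the constants in (H). The integers $S,T\geq2$ are powers of $2$, and $p_t(x)=(2\pi t)^{-1}e^{-|x|^2/(2t)}$.

The \emph{pieces of level $T$} of a path $\omega$ are its restrictions to the intervals $[\frac{k-1}T,\frac kT]$. Their endpoints are the \emph{vertices}, and their chords form the \emph{polygon} of level $T$. Off the path and the chords, $\theta_\omega$ is the sum of the winding functions of the polygon and of the pieces. The winding function of a piece vanishes outside its convex hull. A piece of level $T$ is \emph{wide} if its diameter exceeds $\varrho_T=T^{-1/2}\log T$. For a Brownian motion, this has probability at most $C\exp(-c\log^2T)$.

Given a functional of a path, $\ET$ denotes its average when the vertices of level $T$ are kept and the pieces are replaced with independent Brownian bridges. For a functional of \emph{one} Brownian motion, this is the conditional expectation given its own vertices.

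It suffices to consider $p\geq2$ and $s\in(0,\frac14]$. Let $w(z)=(1+|z|^2)^{-1}$, let $\nu$ be the finite measure $w^2\d z$, and let $\H$ be the Hilbert space with norm $\|u\|_\H=\|wu\|_{H^{-s}}$. Then $\|u\|_\H\leq\|u\|_{L^2(\nu)}$, so $L^p(\P\otimes\nu)$ embeds in $L^p(\H)=L^p(\Omega,\H)$. If $u$ is supported in $\bar B(0,R)$ with $R\geq1$, inserting a smooth cut-off gives
\begin{equation}\label{eq:cut}
|\bar u|+W_1(u)\leq CR^2\|u\|_{H^{-s}},\qquad \|u\|_{H^{-s}}\leq CR^2\|u\|_\H .
\end{equation}
We use this with $R=1+\sup_t|X^1_t|$, which has moments of all orders.

For $\alpha\in[0,1]^d$, we set $\varphi_{l,T}(\alpha_l)=\ET e^{2\pi\ii\alpha_l\theta_l}$ and
\[F(\alpha)=\prod_{l=1}^d(e^{2\pi\ii\alpha_l\theta_l}-1),\qquad F_T(\alpha)=\prod_{l=1}^d(\varphi_{l,T}(\alpha_l)-1).\]
These are random functions of $z$, and
\begin{equation}\label{eq:fourier}
\one_{\mathcal A_\n}=\int_{[0,1]^d}e^{-2\pi\ii\n\cdot\alpha}F(\alpha)\d\alpha .
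\end{equation}
We show that $F$ is smooth on the closed cube, as an $\H$-valued function. One can then integrate by parts in each variable separately, which is why the $n_l$ need not be comparable.

In Section \ref{sec:comp}, we prove that $F_T$ is polynomially close to $F$. In Section \ref{sec:complex}, we bound $F_T$ at complex points within distance $c/\log T$ of the cube. Section \ref{sec:interp} combines the two estimates, and Section \ref{sec:conv} deduces Theorems \ref{th:rate} and \ref{th:exp}. Theorem \ref{th:opt} is proved in Section \ref{sec:opt}.

\section{Comparison between $F$ and $F_T$}\label{sec:comp}

This is the only step of the upper bounds which involves the joint law of the paths. Without independence, $F_T$ need not be a conditional expectation of $F$. However, a typical small square is visited by only one path at a time, and the successive visits can be glued into a single Brownian motion. Their positions are beyond our control, so we first prove an estimate which is uniform in these positions.

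We call \emph{phase} a functional $\xi_\omega=2\pi\alpha\theta_\omega+\beta L^\epsilon_\omega$, with $\alpha,\beta\in[0,1]$ and $\frac1{2T}\leq\epsilon\leq\frac1T$. We fix phases $\xi^1,\dots,\xi^d$ and set $\xi^0=0$. The constants below do not depend on the phases.

\begin{lemma}\label{le:unif}
Let $S\leq T$, and let $Y^1,\dots,Y^S$ be the pieces of level $S$ of a planar Brownian motion $Y$, translated to start from $0$. Set $v^l_i=\exp(\ii\xi^l_{Y^i})$ and $\tilde v^l_i=\ET v^l_i$. For every square $Q$ with side at most $1$,
\[\E\sup\Big|\int_Q\Big(\prod_{i=1}^Sv_i^{l_i}(z-y_i)-\prod_{i=1}^S\tilde v_i^{l_i}(z-y_i)\Big)\d z\Big|\leq CST^{-1/4},\]
where the supremum is over all $l_i\in\{0,\dots,d\}$ and all points $y_i$ within distance $1$ of $Q$.
\end{lemma}

\begin{proof}
\diams Let $\eta=\exp(-T^{1/4})$, and let $\Sigma_i$ be the area of the $\eta$-neighbourhood of $Y^i$ and its chord. The classical estimate for the Wiener sausage \cite{LeGall} gives $\E\Sigma_i\leq C/\log(1/\eta)=CT^{-1/4}$. A winding function is locally constant off its loop, and $L^\epsilon$ is $CT^3$-Lipschitz. Hence, for $|y-y'|\leq\eta$,
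\[\int_Q|v^l_i(z-y)-v^l_i(z-y')|\d z\leq2\Sigma_i+CT^3\eta .\]
The same holds for $\tilde v^l_i$, with $\ET\Sigma_i$ in place of $\Sigma_i$. All the factors have modulus at most $1$. At a cost $CST^{-1/4}$, we can therefore restrict the $y_i$ to a fixed $\eta$-net. At most $\exp(CST^{1/4})$ choices of $(l_i,y_i)_i$ remain.

\diams For one such choice, let $I=\int_Q\prod_iv_i^{l_i}(z-y_i)\d z$. Let $\mathcal G$ be generated by the vertices of level $T$ of $Y$. The quantity to bound is $|I-\E[I|\mathcal G]|$. Let $E$ be the event that no piece of level $T$ is wide, so that $\P(E^c)\leq C/T$. Since $|I|\leq1$, conditioning further on $E$ changes $\E[I|\mathcal G]$ by at most $2\P(E^c|\mathcal G)$.

Given $\mathcal G$ and $E$, the $T$ pieces are independent. Changing one of them modifies the integrand only in a disc of radius $\varrho_T+1/T$, and so modifies $I$ by at most $C\varrho_T^2$. By the bounded differences inequality \cite{McD}, the conditional probability that $I$ deviates by more than $t$ from its conditional mean is at most $4\exp(-ct^2/(T\varrho_T^4))$. The maximal deviation over the remaining choices thus has mean at most $C(ST^{1/4}\,T\varrho_T^4)^{1/2}\leq CST^{-1/4}$.
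\end{proof}

\begin{proposition}\label{prop:comp}
There are $C,\gamma>0$ such that for all $T$,
\[\Big\|\prod_l\big(\exp(\ii\xi^l_{X^l})-1\big)-\prod_l\big(\ET\exp(\ii\xi^l_{X^l})-1\big)\Big\|_{L^p(\H)}\leq CT^{-\gamma}.\]
In particular, $\|F(\alpha)-F_T(\alpha)\|_{L^p(\H)}\leq CT^{-\gamma}$ for all $\alpha\in[0,1]^d$.
\end{proposition}

\begin{proof}
We expand the products. Since $0$ is a phase, it suffices to bound
\[\Delta=\prod_l\exp(\ii\xi^l_{X^l})-\prod_l\ET\exp(\ii\xi^l_{X^l}).\]
As $|\Delta|\leq2$, we can assume that $p=2$ and that $T$ is large. Let $S$ be the largest power of $2$ below $T^{1/16}$. Tile the plane with squares of side $1/S$, and let $\Pi$ be the operator of averaging on each square. By the Poincar\'e inequality,
\[\Big|\int(\Delta-\Pi\Delta)wf\Big|\leq2\|wf-\Pi(wf)\|_{L^1}\leq CS^{-1}\|\nabla(wf)\|_{L^1}\leq CS^{-1}\|f\|_{H^1}.\]
Interpolating between $H^{-1}$ and $L^2$, we get $\|\Delta-\Pi\Delta\|_\H\leq CS^{-s}$. Since $\|\Pi\Delta\|_\H^2\leq2\int|\Pi\Delta|\d\nu$, it remains to bound $\E\int|\Pi\Delta|\d\nu$.

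Let $X^{l,i}$ be the pieces of level $S$ of $X^l$. By additivity,
\begin{equation}\label{eq:delta}
\Delta=g\,\Big(\prod_{l,i}\exp(\ii\xi^l_{X^{l,i}})-\prod_{l,i}\ET\exp(\ii\xi^l_{X^{l,i}})\Big),
\end{equation}
where $|g|=1$ and $g$ is locally constant off the $d$ closed polygons of level $S$. Call $X^{l,i}$ \emph{active} for a square $Q$ if it starts within distance $2\varrho_S$ of $Q$. Call $Q$ \emph{bad} if it meets one of these polygons, or if two pieces with the same index $i$ are active for it.

\diams The polygons have $S+1$ sides and mean length at most $C\sqrt S$. The squares they meet thus have mean total area at most $CS^{-1/2}$. If $X^{l,i}$ and $X^{l',i}$ are active for a common square and neither is wide, then $|X^l-X^{l'}|\leq7\varrho_S$ on the whole $i$-th interval. By (H), the mean number of triples $(i,l,l')$ with a common square is at most $CS\varrho_S^{\gamma_0}$, the wide pieces being negligible. Each triple spoils an area at most $C\varrho_S^2$. The bad squares therefore have mean total area at most $CS^{-1/2}+CS\varrho_S^{2+\gamma_0}\leq CS^{-\gamma}$.

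\diams Fix a square $Q$. Let $l(i)$ be the least $l$ for which $X^{l,i}$ is active, with $l(i)=1$ if there is none. This index is known at time $(i-1)/S$. Concatenating the increments of the pieces $X^{l(i),i}$ thus produces a Brownian motion $Y$.

A piece which is neither active nor wide has zero phase on $Q$. On $Q$, deleting the inactive pieces from both products in \eqref{eq:delta} therefore makes an error of mean at most $CS\exp(-c\log^2S)$. If $Q$ is not bad, then $g$ is constant on $Q$, and the remaining products are among those of Lemma \ref{le:unif} for $Y$, with $l_i=0$ when no piece is active. Hence, for $z\in Q$,
\[\E\big[|\Pi\Delta(z)|\one_{Q\text{ is not bad}}\big]\leq CS^2\,ST^{-1/4}+CS^{-1}\leq CS^{-1}.\]
We integrate against $\nu$ and add the contribution of the bad squares.
\end{proof}

\section{Bounds for complex parameters}\label{sec:complex}

\subsection{One bridge}
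Let $x,y\in\R^2$ with $0\notin[x,y]$. Let $u=|x||y|$, and let $\phi=\phi(x,y)\in(-\pi,\pi)$ be the angle from $x$ to $y$. With $\zeta=t+\ii\phi$, we define an entire function of $\alpha$ by
\[\psi_{x,y}(\alpha)=1-\frac{\sin\pi\alpha}{\pi}\int_\R e^{-u(\cosh t+\cos\phi)}\frac{e^{-\alpha\zeta}}{1+e^{-\zeta}}\d t .\]
We also set
\[h(x)=\log_+\frac1{|x|},\qquad G(x,y)=e^{-u(1+\cos\phi)}\log\frac{e\pi}{\pi-|\phi|}.\]

\begin{lemma}\label{le:bridge}
For $x\neq0$ and almost every $y$, the Brownian bridge $\omega$ of duration $1$ from $x$ to $y$ satisfies the following.
\begin{itemize}
\item[(i)] $\E e^{2\pi\ii\alpha\theta_\omega(0)}=\psi_{x,y}(\alpha)$ for $\alpha\in[0,1]$.
\item[(ii)] $\frac1{2\pi}(\psi_{x,y}'(1)-\psi_{x,y}'(0))$ is the density at $0$ of the mean occupation measure of $\omega$.
\item[(iii)] If $\alpha\in\mathbb C$ is within distance $\delta\leq1$ of $[0,1]$, then $\log|\psi_{x,y}(\alpha)|\leq C\delta\,(h(x)+h(y)+G(x,y))$.
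\end{itemize}
\end{lemma}

\begin{proof}
\diams Point (i) is a form of Yor's formula \cite{Yor}. For a Brownian motion started from $x$ and conditioned to have modulus $|y|$ at time $1$, this formula says that the total angle has characteristic function $\lambda\mapsto I_{|\lambda|}(u)/I_0(u)$. The total angle is $\phi+2\pi\theta_\omega(0)$, and $\phi$ has density $e^{u\cos\phi}/(2\pi I_0(u))$. The left-hand side $\psi$ of (i), as a function of $\phi$, is therefore characterised by
\[\frac1{2\pi}\int_{-\pi}^\pi e^{\ii(k+\alpha)\phi}e^{u\cos\phi}\psi\d\phi=I_{|k+\alpha|}(u),\qquad k\in\mathbb Z.\]
We compute this integral for $\psi_{x,y}$, expanding $(1+e^{-\zeta})^{-1}$ in powers of $e^{-\zeta}$ for $t>0$ and of $e^\zeta$ for $t<0$. With $\lambda=|k+\alpha|$, we find
\[\frac1\pi\int_0^\pi e^{u\cos\phi}\cos(\lambda\phi)\d\phi-\frac{\sin\pi\lambda}\pi\int_0^\infty e^{-u\cosh t-\lambda t}\d t .\]
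This is Schl\"afli's integral for $I_\lambda(u)$ \cite[10.32.4]{DLMF}.

\diams We have $\psi_{x,y}'(1)-\psi_{x,y}'(0)=\int_\R e^{-u(\cosh t+\cos\phi)}\d t$. The substitution $e^t=\frac{|y|r}{|x|(1-r)}$ turns this into $2\pi\int_0^1p_r(x)p_{1-r}(y)p_1(x-y)^{-1}\d r$, which is (ii).

\diams Let $|\alpha-b|\leq\delta$ with $b\in[0,1]$. For $t\geq0$,
\[|\partial_\alpha(\sin(\pi\alpha)e^{-\alpha\zeta})|\leq C(1+(b+\delta)t)e^{(\delta-b)t}\leq Ce^{2\delta t},\qquad|1+e^{-\zeta}|\geq c\min(1,t+\pi-|\phi|).\]
The case $t\leq0$ follows from the symmetry $(\alpha,\zeta)\mapsto(1-\alpha,-\zeta)$. Let $\lambda=\log_+(1/u)\leq h(x)+h(y)$. We use $\cosh t-1\geq e^t/6$ for $t\geq1$, and we split the second integral below at $\lambda$:
\[|\psi_{x,y}'(\alpha)|\leq Ce^{-u(1+\cos\phi)}\Big(\int_0^1\frac{\d t}{t+\pi-|\phi|}+\int_0^\infty e^{-ue^t/6+2\delta t}\d t\Big)\leq C(G+\lambda)e^{2\delta\lambda}.\]
Since $|\psi_{x,y}(b)|\leq1$, we obtain $|\psi_{x,y}(\alpha)|\leq e^{2\delta\lambda}(1+C\delta(G+\lambda))$, and (iii) follows.
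\end{proof}

\subsection{The whole path}
Let $N_\delta$ be the open $\delta$-neighbourhood of $[0,1]$ in $\mathbb C$. For $z\neq X^l_0$, the sequence $x_k=\sqrt T(X^l_{k/T}-z)$ is a standard Gaussian random walk. By additivity and scaling,
\begin{equation}\label{eq:prod}
\varphi_{l,T}(\alpha)(z)=e^{2\pi\ii\alpha\vartheta}\prod_{k=1}^T\psi_{x_{k-1},x_k}(\alpha),\qquad 2\pi\vartheta=\sum_{k=1}^T\phi(x_{k-1},x_k)-\phi(x_0,x_T),
\end{equation}
where $\vartheta\in\mathbb Z$ is the winding of the polygon. This extends $\varphi_{l,T}$ and $F_T$ to entire functions.

\begin{proposition}\label{prop:complex}
There are $c,C>0$ such that, for all $T$ and $\delta=c/\log T$, the function $\varphi_{l,T}$ on $N_\delta$ and the function $F_T$ on $N_\delta^d$ are bounded by $C$ in $L^p(\P\otimes\nu)$.
\end{proposition}

\begin{proof}
Let $V(x,y)$ be one of the functions $\phi(x,y)$, $-\phi(x,y)$, $h(y)$, $G(x,y)$. We claim that for $0<\eta\leq\frac12$,
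\begin{equation}\label{eq:step}
\int p_1(y-x)e^{\eta V(x,y)}\d y\leq1+v(x),\qquad v(x)=C\eta e^{-|x|^2/4}+\frac{C\eta^2}{1+|x|^2}.
\end{equation}
For $\pm\phi$, this holds because $\phi$ is centred, by reflection, and $|\phi|\leq\pi\min(1,|y-x|/|x|)$. For $h$, use $e^{\eta h(y)}-1\leq\eta|y|^{-1}\one_{|y|<1}$. For $G$, convexity gives
\[p_1(y-x)(e^{\eta G}-1)\leq2\eta\,p_1(y-x)e^{-u(1+\cos\phi)}\Big(\frac{e\pi}{\pi-|\phi|}\Big)^{1/2}=\frac\eta\pi e^{-(|x|+|y|)^2/2}\Big(\frac{e\pi}{\pi-|\phi|}\Big)^{1/2},\]
and we integrate in polar coordinates.

For any starting point, $x_k$ has density at most $1/(2\pi k)$ and $\E(1+|x_k|^2)^{-1}\leq C\log(k+1)/k$ for $k\ge1$. Hence
\[\sum_{k=0}^{T-1}\E v(x_k)\leq C(\eta\log T+\eta^2\log^2T)\leq\tfrac12\]
for $\eta=c_0/\log T$ with $c_0$ small. Expanding the product and using the Markov property, as in Khas'minskii's lemma, we get $\E\Lambda\leq2$ for $\Lambda=\prod_{k<T}(1+v(x_k))$. By \eqref{eq:step}, $\E[\Lambda^{-1}\exp(\eta\sum_kV(x_{k-1},x_k))]\leq1$. The Cauchy--Schwarz inequality yields
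\[\E\exp\Big(\frac\eta2\sum_{k=1}^TV(x_{k-1},x_k)\Big)\leq\sqrt2 .\]
For $\alpha\in N_\delta$, Lemma \ref{le:bridge}(iii) and \eqref{eq:prod} give
\[\log|\varphi_{l,T}(\alpha)(z)|\leq C\delta\Big(1+h(x_0)+\Big|\sum_{k=1}^T\phi(x_{k-1},x_k)\Big|+\sum_{k=1}^T\big(h(x_k)+G(x_{k-1},x_k)\big)\Big).\]
If $c$ is small enough in terms of $p$, H\"older's inequality then gives $\E|\varphi_{l,T}(\alpha)(z)|^{pd}\leq C(1+|z-X^l_0|^{-1})$, which is $\nu$-integrable. One more application of H\"older's inequality bounds $F_T$.
\end{proof}

\section{Implementing the interpolation}\label{sec:interp}

We use the two-constants theorem in the following form.

\begin{lemma}\label{le:two}
There is an absolute constant $\tau>0$ with the following property. Let $\delta,\epsilon\in(0,1]$, and let $\Phi$ be holomorphic on $N_\delta^d$ with values in a Banach space. If $\|\Phi\|\leq1$ on $N_\delta^d$ and $\|\Phi\|\leq\epsilon$ on $[0,1]^d$, then $\|\Phi\|\leq\epsilon^{\tau^d}$ on the closure of $N_{\delta/2}^d$.
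\end{lemma}

\begin{proof}
In one variable, let $|\alpha-b|\leq\delta/2$ with $b\in[0,1]$. The disc $B(b,\delta)$ contains a segment of $[0,1]$ with endpoint $b$ and length $\delta/2$. Seen from $\alpha$, this segment has harmonic measure at least some absolute $\tau>0$ in the slit disc. As $\log\|\Phi\|$ is subharmonic, $\|\Phi(\alpha)\|\leq\epsilon^\tau$. We apply this to each variable in turn.
\end{proof}

\begin{proposition}\label{prop:smooth}
Almost surely, $F\in C^\infty([0,1]^d,H^{-s})$. There are $C,\gamma>0$ and $M\in L^p$ such that, for all $\k$ and $T$,
\[\sup_{[0,1]^d}\|\partial^\k F\|_{H^{-s}}\leq MC^{|\k|}|\k|!^2,\qquad\Big\|\sup_{[0,1]^d}\|\partial^\k(F-F_T)\|_\H\Big\|_{L^p}\leq C_\k T^{-\gamma}.\]
\end{proposition}

\begin{proof}
Let $\Phi_1=F_2$ and $\Phi_j=F_{2^j}-F_{2^{j-1}}$ for $j\geq2$. On $N_{c/j}^d$, the function $\Phi_j$ is pointwise holomorphic, and it is bounded in $L^p(\P\otimes\nu)$ by Proposition \ref{prop:complex}. It is thus holomorphic and bounded by $C$ as an $L^p(\H)$-valued function. On the cube, its norm is exponentially small in $j$, by Proposition \ref{prop:comp}.

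Let $\Gamma_j$ be the boundary of $N_{c/(2j)}$. By Lemma \ref{le:two}, there is $\gamma>0$ such that
\[M_j=\int_{\Gamma_j^d}\|\Phi_j(\alpha)\|_\H\,|{\rm d}\alpha_1|\cdots|{\rm d}\alpha_d|\qquad\text{satisfies}\qquad\|M_j\|_{L^p}\leq C2^{-2\gamma j}.\]
Almost surely, Cauchy's formula on $\Gamma_j^d$ holds as a Bochner integral in $\H$. It gives, for all $\k$,
\[\sup_{[0,1]^d}\|\partial^\k\Phi_j\|_\H\leq\k!\,(Cj)^{|\k|+d}M_j .\]
Now $M=\sum_j2^{\gamma j}M_j$ is in $L^p$, and $j^q2^{-\gamma j}\leq C^qq!$ for all integers $j,q$. Hence $\sum_j\Phi_j$ converges in $C^\infty([0,1]^d,\H)$, and its derivative of order $\k$ is bounded by $MC^{|\k|+1}|\k|!^2$. The sum agrees with $F$ at rational points, by Proposition \ref{prop:comp}. It therefore agrees with $F$ everywhere, since $F$ is continuous by dominated convergence.

Summing only over $j>\log_2T$ gives the second estimate. Finally, every $F(\alpha)$ is supported in $\bar B(0,R)$. The first estimate thus follows from \eqref{eq:cut} and from the above with $2p$ in place of $p$.
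\end{proof}

\section{Convergence for the joint winding measure}\label{sec:conv}

\subsection{The expansion}
Let $g$ be smooth on $[0,1]$ with $g(0)=g(1)$, and let $n$ be a non-zero integer. Repeated integration by parts gives, for $K\geq0$,
\begin{equation}\label{eq:ibp}
n^2\int_0^1e^{-2\pi\ii n\alpha}g(\alpha)\d\alpha=\sum_{k<K}n^{-k}\mathsf P_kg+n^{-K}\mathsf R_{K,n}g,
\end{equation}
where
\[\mathsf P_kg=-\frac1{(2\pi\ii)^{k+2}}\int_0^1g^{(k+2)},\qquad\mathsf R_{K,n}g=\frac1{(2\pi\ii)^{K+2}}\int_0^1(e^{-2\pi\ii n\alpha}-1)g^{(K+2)}(\alpha)\d\alpha .\]
We define
\[a_\k=(\mathsf P_{k_1}\otimes\dots\otimes\mathsf P_{k_d})F=\lim_{T\to\infty}\prod_l\mathsf P_{k_l}\varphi_{l,T}.\]

\begin{proof}[Proof of Theorem \ref{th:exp}]
The bound on $a_\k$ follows from Proposition \ref{prop:smooth}. Since $F$ vanishes on the faces of the cube, we can apply \eqref{eq:ibp} to each variable in \eqref{eq:fourier}. We expand in $n_1$ to order $K$, then expand the term of index $k_1<K$ in $n_2$ to order $K-k_1$, and so on. Once a remainder has appeared, we use the order $0$ in the subsequent variables.

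This produces $\sum_{|\k|<K}a_\k\n^{-\k}$ and at most $d(K+1)^d$ remainders. Each remainder has norm at most $m^{-K}\sup\|\partial^{\jj}F\|_{H^{-s}}$ for some $\jj$ with $|\jj|=K+2d$. Proposition \ref{prop:smooth} gives the announced bound.

The coefficients of such an expansion are unique, as one sees by letting $\n$ go to infinity along each ray of positive integer vectors. In particular, they are real. The value of $a_0$ is given by the next proposition.
\end{proof}

\subsection{Identification of the first term}

\begin{proposition}\label{prop:ell}
For $\epsilon\leq\frac12$, we have $\|\prod_lL^\epsilon_{X^l}-(2\pi)^da_0\|_{L^2(\H)}\leq C\epsilon^\gamma$.
\end{proposition}

Thus $\ell$ exists, does not depend on $\chi$, and equals $(2\pi)^da_0$. It is a finite positive measure, it belongs to $H^{-s}$ for all $s>0$, and it is supported in the intersection of the $d$ ranges. Along $\epsilon=2^{-j}$, the convergence holds almost surely in $H^{-s}$.

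\begin{proof}
Choose $T$ with $\frac1{2T}\leq\epsilon\leq\frac1T$. Write $L_l=L^\epsilon_{X^l}$, and write $\|\cdot\|_q$ for the norm of $L^q(\P\otimes\nu)$. Let $\rho_l$ be the density of the $\ET$-average of the occupation measure of $X^l$, so that $\ET L_l=\rho_l*\chi_\epsilon$.

\diams We have $\mathsf P_0g=(g'(1)-g'(0))/(4\pi^2)$, and all the factors in \eqref{eq:prod} equal $1$ at $\alpha=0$ and at $\alpha=1$. Lemma \ref{le:bridge}(ii) therefore gives $2\pi\mathsf P_0\varphi_{l,T}=\rho_l$. By Proposition \ref{prop:smooth},
\[\Big\|\prod_l\rho_l-(2\pi)^da_0\Big\|_{L^2(\H)}\leq CT^{-\gamma}.\]

\diams Proposition \ref{prop:complex} and Cauchy's estimate give $\|\rho_l\|_q\leq C_q\log T$. For any starting point, $\E L_l(z)\leq C\int_0^1\min(\epsilon^{-2},t^{-1})\d t\leq C\log T$. By the Markov property, $\E L_l(z)^q\leq q!(C\log T)^q$. Hence $\|\ET L_l\|_q\leq\|L_l\|_q\leq C_q\log T$.

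The function $\rho_l$ is the integral over $t\in[0,1]$ of Gaussian densities with variance $\{tT\}(1-\{tT\})/T$, where $\{\cdot\}$ is the fractional part. So $\int|\nabla\rho_l|\d z\leq C\sqrt T$, and $\|\ET L_l-\rho_l\|_1\leq CT^{-1/2}$. By interpolation and H\"older's inequality,
\[\Big\|\prod_l\ET L_l-\prod_l\rho_l\Big\|_2\leq CT^{-\gamma}.\]

\diams The quantity $(e^{\ii\beta L_l}-1)/(\ii\beta)$ has modulus at most $L_l$, and differs from $L_l$ by at most $\beta L_l^2$. Proposition \ref{prop:comp}, for the phases $\beta L^\epsilon$, thus gives
\[\Big\|\prod_lL_l-\prod_l\ET L_l\Big\|_{L^2(\H)}\leq C\beta^{-d}T^{-\gamma}+C\beta(\log T)^{d+1}.\]
We take $\beta=T^{-\gamma/(d+1)}$ and add the three estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
We sum the expansion of $\one_{\mathcal A_{\mathbf q}}$, with $K=2$, over all $\mathbf q\geq\n$. Since $n\sum_{q\geq n}q^{-2}=1+\frac1{2n}+O(n^{-2})$ and $n\sum_{q\geq n}q^{-3}=\frac1{2n}+O(n^{-2})$, we get, for all $\n$,
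\begin{equation}\label{eq:second}
\Big\|\mu_\n-a_0-\sum_{l=1}^d\frac{a_0+a_{e_l}}{2n_l}\Big\|_{H^{-s}}\leq\frac{CM}{m^2}.
\end{equation}
By \eqref{eq:cut}, the smallest variable for which the inequality of Theorem \ref{th:rate} holds is at most $CR^2M$. As $p$ is arbitrary, it has moments of all orders.
\end{proof}

\section{Optimality}\label{sec:opt}

From now on, the paths are independent. We show that the coefficients cannot concentrate. Resampling $d$ tiny pieces of the paths inside a disc $U$ isolates a contribution which comes from $U$ only. This contribution is a non-zero polynomial in the numbers of turns that the paths later make around $U$. We then repeat the experiment at many distant places.

Call a $d$-tuple of paths \emph{regular} if the ranges have zero area, if it admits an expansion in $H^{-1/4}$ as in Theorem \ref{th:exp} with remainders $O_K(m^{-K})$, and if the product of the $L^\epsilon$ tends to $(2\pi)^da_0$ along $\epsilon=2^{-j}$. Our tuple is almost surely regular. The indicator of a disc $B$ lies in $H^{1/4}$. For a regular tuple, the numbers $a_\k(B)=\langle a_\k,\one_B\rangle$ are therefore the coefficients in the expansion of $|\mathcal A_\n\cap B|$. By uniqueness, they depend only on the restrictions of the $\theta_l$ to $B$.

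A \emph{combination of degree $k$} is a variable $Z=\sum_{|\jj|\leq k}\lambda_\jj\bar a_\jj$, with real constants $\lambda_\jj$ such that $\lambda_\k=1$ for some $\k$ with $|\k|=k$. We write $\mathcal Q(Z,r)=\sup_t\P(t\leq Z\leq t+r)$. Finally, $\kappa$ is a large integer, and
\[\epsilon=e^{-3\kappa},\qquad U=B(0,\epsilon),\qquad V=B((2,0),1).\]

\subsection{A local estimate}

\begin{lemma}\label{le:turn}
Let $1\leq N\leq\kappa^2$ be an integer. For $x\in V$ and almost every $y\in V$, the bridge $\omega$ of duration $1$ from $x$ to $y$ satisfies $\theta_\omega\equiv N$ on $U$ with probability at least $e^{-C\kappa}$.
\end{lemma}

\begin{proof}
Run a free Brownian motion from $x$. The heat kernel killed outside the half-plane $\{z_1>\epsilon\}$ is $p_t(z-z')(1-e^{-2(z_1-\epsilon)(z_1'-\epsilon)/t})$. With probability at least $e^{-C\kappa}$, the motion thus stays in this half-plane until time $\frac14$, and is then within distance $\frac12e^{-2\kappa}$ of $(e^{-2\kappa},0)$.

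Let $\sigma$ be the first later time at which its modulus leaves $(2\epsilon,e^{-\kappa})$ or its continuous argument $\vartheta$ reaches $2\pi N$. With $b=2\kappa-\log2$, the function
\[e^{\pi(\vartheta-2\pi N)/b}\sin\Big(\frac\pi b\log\frac{|z|}{2\epsilon}\Big)\]
is harmonic, stays in $[0,1]$ until $\sigma$, and vanishes on both circles. By optional stopping, $\vartheta_\sigma=2\pi N$ with conditional probability at least $ce^{-CN/\kappa}\geq e^{-C\kappa}$. The event $\sigma>\frac12$ has conditional probability at most $C\exp(-ce^{2\kappa})$, which is negligible in comparison.

When $\vartheta_\sigma=2\pi N$ and $\sigma\leq\frac12$, we ask the motion to stay in the half-plane from time $\sigma$ to time $1$. The corresponding density at $y$ is at least $c\epsilon$. The resulting path and its chord avoid $U$, and the winding around $U$ is $N$.
\end{proof}

Given paths $Y^l$ and $\tilde Y^l$, $1\leq l\leq d$, we set $J=\lim_{\eta\to0}\int\prod_l(L^\eta_{Y^l}-L^\eta_{\tilde Y^l})\d z$. In the situations below, this limit exists in probability by Proposition \ref{prop:ell}. Brownian scaling by a factor $r$ in space multiplies it by $r^2$.

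\begin{lemma}\label{le:J}
Let the $Y^l$ be independent Brownian motions of duration $1$, started uniformly in the unit disc. Given them, let the $\tilde Y^l$ be independent bridges with the same endpoints. With positive probability, all these paths stay in the unit disc and $J>0$.
\end{lemma}

\begin{proof}
Take discs $V_1,\dots,V_d$ with disjoint closures inside the unit disc. Let $O_l$ be the unit disc minus the closures of the $V_{l'}$, $l'\neq l$. Fix starting points in the $V_l$, and let $E_l$ be the event that $Y^l$ stays in $O_l$ and ends in $V_l$. The heat kernel of the connected set $O_l$ is positive. So the mean occupation measure of $Y^l$ on $E_l$ has a density $f_l$ which is positive on $O_l$.

By Proposition \ref{prop:ell}, \eqref{eq:cut} and Fatou's lemma, the intersection mass of the $Y^l$ has expectation at least $\int\prod_lf_l>0$ on $\bigcap_lE_l$. On this event, every $\tilde Y^l$ stays in $V_l$ with positive conditional probability. Each $\tilde Y^l$ is then disjoint from all the paths with another index. As $d\geq2$, $J$ then reduces to the intersection mass of the $Y^l$.
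\end{proof}

\begin{lemma}\label{le:local}
There are $C_1$ and $\kappa_0$, depending only on $d$, such that the following holds for $\kappa\geq\kappa_0$ and all $T$. Freeze the $d$ paths, except for one piece of level $T$ in each. Suppose that these pieces are independent Brownian bridges with endpoints in a common disc of radius $\frac12\sqrt{\kappa/T}$, and that the tuple is almost surely regular. Then, for every combination $Z$ of degree $k<\kappa$,
\[\mathcal Q\big(Z,\,T^{-1}e^{-C_1\kappa}k!\kappa^k\big)\leq1-e^{-C_1\kappa}.\]
\end{lemma}

\begin{proof}
After a translation and a scaling which multiplies $Z$ by $4T$, the bridges are defined on $[0,4]$ and have their endpoints in $\bar B(0,\sqrt\kappa)$. Let $Y^l$ and $\omega^l$ be their restrictions to $[1,1+\epsilon^2]$ and to $[2,3]$. Let $\tilde Y^l$ be an independent resampling of $Y^l$ given its endpoints.

Choosing $Y^l$ or $\tilde Y^l$ for each $l$ gives $2^d$ tuples with the same law. For a functional of the tuple, let $\Delta$ denote the sum of its $2^d$ values, with a sign $-1$ for each resampled piece. Since $L^\eta$ is additive along a path, $\Delta\bar a_0=(2\pi)^{-d}J$ almost surely.

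\diams Let $E$ be the event that all the $Y^l$ and $\tilde Y^l$ stay in $U$, that $J\geq c\epsilon^2$, and that all the $\omega^l$ have their endpoints in $V$. Take as reference measure the Wiener measure with Lebesgue-distributed starting point for $Y^l$, and the Lebesgue measure for the endpoints of $\omega^l$. The joint density of these variables is a ratio of heat kernels with times in $[\frac12,4]$, and it is at least $e^{-C\kappa}$ on $E$. For $c$ small enough, Lemma \ref{le:J} and scaling give $\P(E)\geq c\epsilon^{2d}e^{-C\kappa}\geq e^{-C'\kappa}$.

\diams We work on $E$, and condition on everything but the bridges $\omega^l$. Suppose that $\theta_{\omega^l}\equiv N_l$ on $U$ for each $l$. Outside $U$, the $2^d$ tuples have the same winding functions. Moreover, $\theta_l-\theta_{\omega^l}$ does not depend on $\omega^l$. It follows that
\[\Delta A_\n=f(\n-\mathbf N)\]
for a function $f$ which does not depend on the $\omega^l$. By regularity, $f$ has an expansion $f(\n)\sim\sum_{\mathbf i}b_{\mathbf i}\prod_ln_l^{-i_l-2}$. Expanding the powers of $n_l-N_l$ and using uniqueness, we obtain
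\[\Delta\bar a_\jj=\sum_{\mathbf i\leq\jj}b_{\mathbf i}\prod_l\binom{j_l+1}{i_l+1}N_l^{j_l-i_l},\qquad b_0=(2\pi)^{-d}J .\]
Thus $\Delta Z=P(\mathbf N)$, where $P$ is a polynomial of degree $k$ in which $\mathbf N^\k$ has coefficient $b_0\prod_l(k_l+1)$.

The finite difference of $P$, of order $\k$ and step $\kappa$, equals $\k!\kappa^kb_0\prod_l(k_l+1)$. It is a linear combination, of total absolute weight $2^k$, of the values of $P$ on $\prod_l\{\kappa,2\kappa,\dots,(k_l+1)\kappa\}$. Since $\k!\geq d^{-k}k!$ and $k<\kappa$, some $\mathbf N\in\{1,\dots,\kappa^2\}^d$ satisfies $|P(\mathbf N)|\geq e^{-C\kappa}k!\kappa^k$. By Lemma \ref{le:turn}, this $\mathbf N$ is realised with conditional probability at least $e^{-C\kappa}$.

\diams We have shown that $\P(|\Delta Z|\geq e^{-C\kappa}k!\kappa^k)\geq e^{-C\kappa}$. If the $2^d$ values of $Z$ lie in an interval of length $r$, then $|\Delta Z|\leq2^{d-1}r$. Hence $1-\mathcal Q(Z,r)\geq2^{-d}\P(|\Delta Z|>2^{d-1}r)$, and the lemma follows.
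\end{proof}

\subsection{From one site to many}
Fix an integer $b$ with $2^{b/3}\geq e^{C_1+2}$, and set $T=2^{b\kappa}$. A \emph{site} is a choice of one piece of level $T$ in each path, such that all the endpoints are within distance $\frac12\sqrt{\kappa/T}$ of the starting point of the first piece. We call this point the centre. Let $\Omega_\kappa$ be the event that there are at least $T^{1/3}$ sites whose centres are more than $2T^{-1/4}$ apart. It depends only on the vertices.

\begin{lemma}\label{le:sites}
Almost surely on $\{\ell\neq0\}$, the event $\Omega_\kappa$ occurs for all large $\kappa$.
\end{lemma}

\begin{proof}
A union of $N$ discs of radius $r\leq1$ has its indicator dominated by a Lipschitz function $f$ with $\|f\|_{L^2}\leq C\sqrt Nr$ and $\|f\|_{H^1}\leq C\sqrt N$. By interpolation, its $\ell$-measure is at most
\begin{equation}\label{eq:cover}
C\|\ell\|_{H^{-s}}\sqrt N\,r^{1-s}.
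\end{equation}
Call a piece \emph{long} if its diameter exceeds $\frac14\sqrt{\kappa/T}$. This has probability at most $CT^{-2\gamma}$ for some $\gamma\in(0,1)$. By the Markov inequality and the Borel--Cantelli lemma, for all large $\kappa$, no piece is wide and at most $T^{1-\gamma}$ pieces are long. By \eqref{eq:cover} with $s<\gamma$, the union $\mathcal L$ of the long pieces satisfies $\ell(\mathcal L)\to0$.

By \eqref{eq:cover} with $s=\frac14$, the largest $\ell$-measure of a union of $T^{1/3}$ discs of radius $3T^{-1/4}$ also tends to $0$. If $\ell\neq0$, the set $\operatorname{supp}\ell\setminus\mathcal L$ thus eventually contains $T^{1/3}$ points at mutual distances at least $3T^{-1/4}$. Each of these points lies on a piece of every path, and these pieces are not long. They form the required sites.
\end{proof}

\begin{proposition}\label{prop:anti}
There is $C_2$ such that for all large $\kappa$, all combinations $Z$ of degree $k<\kappa$ and all $t\in\R$,
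\begin{equation}\label{eq:anti}
\P\big(\Omega_\kappa,\ |Z-t|\leq e^{-C_2\kappa}k!\kappa^k\big)\leq Ce^{-\kappa}.
\end{equation}
Besides, $a_0,a_{e_1},\dots,a_{e_d}$ are linearly independent almost surely on $\{\ell\neq0\}$.
\end{proposition}

\begin{proof}
On $\Omega_\kappa$, select $\lceil T^{1/3}\rceil$ separated sites, as a function of the vertices. Let $B_v$ be the disc of radius $T^{-1/4}$ around the centre of the site $v$. These discs are disjoint. We condition on the vertices and on the unselected pieces, and then on the event that each selected piece stays in its own disc. The second conditioning changes the law by at most $CT\exp(-c\sqrt T)$ in total variation, and leaves the pieces independent. We work under the resulting law.

The winding functions on $B_v$ depend only on the pieces of the site $v$, and they are deterministic outside the discs. Hence the families $(a_\jj(B_v))_\jj$ are independent. Moreover, $Z$ differs by a constant from $\sum_vZ_v$, where $Z_v=\sum_\jj\lambda_\jj a_\jj(B_v)$. We freeze all the sites but one, apply Lemma \ref{le:local}, and account for the total variation error. This gives, for all combinations at once,
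\begin{equation}\label{eq:site}
\mathcal Q(Z_v,r)\leq1-\tfrac12e^{-C_1\kappa},\qquad r=T^{-1}e^{-C_1\kappa}k!\kappa^k .
\end{equation}

\diams The Kolmogorov--Rogozin inequality \cite{Rogozin} states that independent real variables satisfy $\mathcal Q(\sum_vZ_v,r)\leq C(\sum_v(1-\mathcal Q(Z_v,r)))^{-1/2}$, with $C$ absolute. Here the right-hand side is at most $C(T^{1/3}e^{-C_1\kappa})^{-1/2}\leq Ce^{-\kappa}$. This proves \eqref{eq:anti}.

\diams By \eqref{eq:site} in degrees $0$ and $1$, each of the independent vectors $(a_\jj(B_v))_{|\jj|\leq1}$ avoids any given hyperplane of $\R^{d+1}$ with probability at least $\frac12e^{-C_1\kappa}$. We reveal them one by one. The probability that they do not span $\R^{d+1}$ is at most the probability that a binomial variable, with mean at least $\frac12e^{2\kappa}$, does not exceed $d$. This tends to $0$. When they do span, $a_0,a_{e_1},\dots,a_{e_d}$ are linearly independent. We conclude with Lemma \ref{le:sites} and Fatou's lemma.
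\end{proof}

\subsection{Proof of Theorem \ref{th:opt}}
For $\lambda\in[0,1]^d$ with $\max_l\lambda_l=1$, set $u_\lambda=\frac12\sum_l\lambda_l(a_0+a_{e_l})$. By \eqref{eq:second}, $m(\mu_\n-a_0)$ differs from $u_{(m/n_1,\dots,m/n_d)}$ by at most $CM/m$ in $H^{-s}$.

\diams A distribution $u$ with $W_1(u)=0$ is a multiple of $\delta_0$, and $\delta_0\notin H^{-s}$. By Proposition \ref{prop:anti}, almost surely on $\{\ell\neq0\}$, we thus have $W_1(u_\lambda)>0$ for every $\lambda$. By compactness, $\inf_\lambda W_1(u_\lambda)>0$. With \eqref{eq:cut}, this gives the first statement.

\diams The convergence in the second statement also follows from \eqref{eq:second} and \eqref{eq:cut}. The limit is $Z/2$, where $Z=2\bar u_\lambda$ is a combination of degree $1$. For every $t$, Lemma \ref{le:sites} and \eqref{eq:anti} give
\[\P(Z=t,\ \ell\neq0)\leq\liminf_{\kappa\to\infty}\P(Z=t,\ \Omega_\kappa)=0 .\]

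\diams The upper bound in the third statement follows from Theorem \ref{th:exp} and \eqref{eq:cut}. For the lower bound, we apply \eqref{eq:anti} with $Z=\bar a_\k$, $t=0$ and $\kappa=|\k|+1$. The probabilities are summable over $\k$. By the Borel--Cantelli lemma and Lemma \ref{le:sites}, almost surely on $\{\ell\neq0\}$, all but finitely many $\k$ satisfy
\[|\bar a_\k|\geq e^{-C_2(|\k|+1)}|\k|!\,(|\k|+1)^{|\k|}\geq c^{|\k|}|\k|!^2 .\]
This completes the proof. \qed

\end{document}
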